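\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,array}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Return times of arbitrary points]{On the multiplicative density of return times of arbitrary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,T)$ be a minimal system and let $N(x,U)$ be the set of times at which $x$ visits a non-empty open set $U$. Glasscock, Koutsogiannis and Richter proved that, for a residual set of points $x$, the set $N(x,U)$ has positive multiplicative density in $\mathbb{N}$ if the system is totally minimal, and in a coset of a multiplicative semigroup if the system is distal. They asked what happens at the remaining points. We settle this for both theorems.

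The distal theorem holds at every point, and it extends to all point-distal systems. In particular, every return time set of such a system contains arbitrarily long geometric progressions. The totally minimal theorem does not hold at every point: we construct a minimal weakly mixing system having a return time set of zero multiplicative density. We also show that, even for distal systems, positive density at every point cannot be improved to multiplicative thickness.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a {\it system} $(X,T)$ consists of a compact Hausdorff space $X$ and a homeomorphism $T:X\to X$. The systems in the introduction are metrizable. For $x\in X$ and $U\subset X$ we write $N(x,U)=\{n\in\N: T^nx\in U\}$, where $\N=\{1,2,\ldots\}$.

\subsection{Motivations}
By van der Waerden's theorem, a syndetic subset of $\N$ (a set with bounded gaps) contains arbitrarily long arithmetic progressions. Beiglb\"ock, Bergelson, Hindman and Strauss \cite{BBHS} asked whether it must also contain arbitrarily long {\it geometric progressions} $\{n,nr,\ldots,nr^{\ell-1}\}$ with integer ratio $r\ge2$. This is open already for $\ell=3$. We refer to \cite{Pa,RT} for related results.

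\medskip
If $(X,T)$ is minimal and $U$ is open and non-empty, then $N(x,U)$ is syndetic for every $x$. Glasscock, Koutsogiannis and Richter \cite{GKR} studied the question for these sets by means of multiplicative density, a notion developed by Bergelson \cite{Be}. Let $S$ be a subsemigroup of $(\N,\cdot)$ and let $a\in\N$. The {\it multiplicative (upper Banach) density} of $A\subset\N$ in the coset $aS$ is
\[
d^*_{aS}(A)=\inf_F\ \max_{s\in S}\frac{|sF\cap A|}{|F|},
\]
where $F$ runs over the non-empty finite subsets of $aS$. We write $d^*_\times$ for $d^*_{\N}$, and we call $A$ {\it thick in $aS$} if $d^*_{aS}(A)=1$. All semigroups below are different from $\{1\}$. It was proved in \cite[Theorems 1.1--1.3]{GKR} that each minimal system has a residual subset $X'$ such that, for all $x\in X'$ and all non-empty open $U$,
\begin{enumerate}
\item[(I)] $N(x,U)$ contains arbitrarily long geometric progressions;
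\item[(II)] $d^*_\times(N(x,U))>0$, if $(X,T)$ is totally minimal;
\item[(III)] $d^*_{aS}(N(x,U))>0$ for some coset $aS$, if $(X,T)$ is distal.
\end{enumerate}
For minimal weakly mixing systems, an earlier theorem of Glasner \cite{Gl} gives $d^*_\times(N(x,U))=1$ for a residual set of points, see \cite[Theorem 1.9]{GKR}. Later Glasscock \cite{G24} showed that in any minimal system the return time sets of a residual set of points are thick in some coset.

\medskip
The restriction to $X'$ is a serious one. Replacing $x$ by $Tx$ translates $N(x,U)$, and translations preserve neither geometric progressions nor multiplicative density. So a statement about a dense set of points does not pass to a prescribed point. For nilsystems the restriction is known to be unnecessary \cite{GKR,G24}. The problem of the points outside $X'$ was raised in \cite[Section 9]{GKR}. For the two density theorems it reads as follows.

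\begin{ques}\label{main-q}
Do (II) and (III) hold for every $x\in X$?
\end{ques}

\subsection{Main results}
We answer Question \ref{main-q} completely. The answer is yes for (III) and no for (II).

\medskip
A minimal metrizable system is {\it point-distal} if it has a point which is proximal only to itself. This class contains all minimal distal systems and all almost automorphic systems. For $q\in\N$ put $S_q=\{n\in\N: n\equiv1 \pmod q\}$.

\begin{thma}\label{thmA}
Let $(X,T)$ be a point-distal system and $U\subset X$ be open and non-empty. There are $q\in\N$ and $\delta>0$ such that for every $x\in X$ there is $a\in\{1,\ldots,q\}$ with
\[
d^*_{aS_q}(N(x,U))\ge\delta .
\]
If $(X,T)$ is also totally minimal, then one can take $q=1$, so that $d^*_\times(N(x,U))\ge\delta$ for every $x\in X$.
\end{thma}

Thus the question of Beiglb\"ock, Bergelson, Hindman and Strauss has a positive answer for all return time sets of point-distal systems.

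\medskip
\noindent{\bf Corollary A-1.} {\it Let $(X,T)$ be point-distal, $x\in X$ and $U\subset X$ be open and non-empty. Then $N(x,U)$ contains arbitrarily long geometric progressions. Moreover, for each $\ell\in\N$ it contains a set $\{c(b+id)^j:1\le i,j\le \ell\}$ with $b,c,d\in\N$.}

\medskip
Here is a concrete case, in which no regularity beyond continuity is needed. We write $\T=\R/\Z$.

\medskip
\noindent{\bf Corollary A-2.} {\it Let $\alpha\in\T^d$, let $h:\T^d\to\T$ be continuous and let $I\subset\T$ be open. Then the set $\{n\in\N:\sum_{j=0}^{n-1}h(j\alpha)\in I\}$ is either empty or contains arbitrarily long geometric progressions.}

\medskip
A minimal weakly mixing system is totally minimal. So our second result shows that the residual set cannot be removed from (II).

\begin{thma}\label{thmB}
There are a minimal weakly mixing metrizable system $(X,T)$, a point $x\in X$ and a non-empty open set $U\subset X$ such that $d^*_\times(N(x,U))=0$.
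\end{thma}

In this system the density is $1$ at a residual set of points, by Glasner's theorem.

\medskip
In view of \cite{G24} one may hope to replace positive density by thickness in Theorem \ref{thmA}. This fails already for a circle extension of the dyadic adding machine.

\begin{thma}\label{thmC}
There are a minimal distal metrizable system $(X,T)$, a point $x\in X$ and a non-empty open set $U\subset X$ such that, for each integer $r\ge2$, the geometric progressions of ratio $r$ in $N(x,U)$ have bounded length. In particular, $N(x,U)$ is not thick in any coset of any subsemigroup of $(\N,\cdot)$.
\end{thma}

\begin{rem}
To prove Theorem \ref{thmA} we need one measure on the orbit closure of $(x,\ldots,x)$ under $T^{f_1}\times\cdots\times T^{f_k}$, all of whose marginals give $U$ a mass that is bounded below independently of the $f_i$. We obtain it by lifting measures with Haar measure along a canonical tower of factors of the universal minimal system. Such lifting goes back to Furstenberg \cite{Fu}, and Milnes and Pym \cite{MP} used it to obtain a Haar measure on the enveloping group of a distal system. Canonical towers of equicontinuous and proximal extensions are due to Ellis, Glasner and Shapiro \cite{EGS}. What we add is that the resulting compact set of measures is stable under passing from $T$ to $T^f$, and that its members cannot avoid distal points.
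\end{rem}

\begin{rem}
The point in Theorem \ref{thmB} is built from functions on non-amenable groups in which $T^m$ and $T^{pm}$ are conjugate for suitable $m$ and $p$. Minimality is obtained by planting copies of a pattern along a sparse subset of the group. This is a familiar device, which was used to make subgroups act minimally by Frisch, Seward and Zucker \cite{FSZ} and by Bernshteyn and Frisch \cite{BF}. We do not use their results.
\end{rem}

\begin{rem}
We do not settle the question of \cite{BBHS} for general syndetic sets, and we do not know whether (I) holds at every point of every minimal system.
\end{rem}

\subsection{The organization of the paper}
Section 2 collects the facts on minimal systems that we need. In Section 3 we introduce balanced measures and prove Theorem \ref{thmA} and its corollaries. Theorem \ref{thmB} is proved in Section 4 and Theorem \ref{thmC} in Section 5. These three sections are independent of one another. Section 6 contains a summary and two questions.

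\section{Preliminary}

In this section we fix the terminology and state the known results used later. Unless another source is given, they can be found in \cite{Au}.

\subsection{Basic notions}
A system $(X,T)$ is {\it minimal} if all its orbits are dense, {\it totally minimal} if $(X,T^n)$ is minimal for all $n\in\N$, and {\it weakly mixing} if $T\times T$ is topologically transitive. The orbit closure of $x$ is minimal if and only if $x$ returns to each of its neighborhoods with bounded gaps. A minimal metrizable system with no non-constant continuous eigenfunction is weakly mixing \cite{KR}.

Two points are {\it proximal} if the orbit closure of the pair meets the diagonal. A point is {\it distal} if it is proximal only to itself, and a system is {\it distal} if all its points are. In a distal system every orbit closure is minimal. The set of distal points is invariant, so it is dense in a point-distal system.

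We denote by $\Zh=\varprojlim\Z/n\Z$ the profinite integers with the minimal map $z\mapsto z+1$. Two factor maps from a minimal system to $\Zh$, or to $\Z/n\Z$, differ by a constant, since their difference is continuous and invariant. If $X$ is totally minimal then each $X\times\Z/n\Z$ is minimal, and hence so is $X\times\Zh$.

A {\it measure} is a regular Borel probability measure. Measures can be lifted along continuous surjections between compact Hausdorff spaces, and the support of the image of a measure is the image of its support.

\subsection{Extensions}
Let $\sigma:Y'\to Y$ be a factor map of minimal systems. It is {\it proximal} if any two points of a fiber are proximal. It is {\it equicontinuous} if for each neighborhood $V$ of the diagonal of $Y'$ there is a neighborhood $V'$ of the diagonal such that $(T^ny_1,T^ny_2)\in V$ for all $n\in\Z$ whenever $(y_1,y_2)\in V'$ and $\sigma y_1=\sigma y_2$. In that case distinct points of a fiber are never proximal.

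Almost one-to-one extensions of minimal systems are proximal. So the structure theorem of Veech, in the form proved by Ellis, gives the following.

\begin{thm}[\cite{Ve,El}]\label{veech}
Every point-distal metrizable system is a factor of a minimal system $X^*$ which is obtained from the trivial system by a transfinite sequence of equicontinuous extensions, proximal extensions and inverse limits.
\end{thm}

\subsection{The universal minimal system}
The semigroup $\beta\Z$ acts on every system, and factor maps commute with this action. Fix a minimal left ideal $M$ of $\beta\Z$ and let $J$ be its set of idempotents.

\begin{lem}\label{universal}
The system $(M,T)$ is minimal and has the following properties.
\begin{enumerate}
\item Every minimal system is a factor of $M$, and every endomorphism of $M$ is an automorphism. If $Y'\to Y$ is a factor map of minimal systems, then every factor map $M\to Y$ lifts to $Y'$.
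\item Each $p\in M$ is fixed by some $v\in J$. If $p,p'\in M$ are fixed by the same $v\in J$, then an automorphism of $M$ sends $p$ to $p'$.
\item For any point $y$ of any system and any $v\in J$, the points $y$ and $vy$ are proximal.
\item A factor map $\sigma$ of minimal systems is proximal if and only if $vy_1=vy_2$ whenever $v\in J$ and $\sigma y_1=\sigma y_2$.
\end{enumerate}
\end{lem}

\section{Point-distal systems}

In this section we prove Theorem \ref{thmA}. We fix a factor map $\zeta:M\to\Zh$.

\subsection{A canonical tower}
By a {\it relation} we mean a closed invariant equivalence relation on $M$. We define decreasing relations $R_\alpha\supset R'_\alpha\supset R_{\alpha+1}$ as follows.
\begin{itemize}
\item $R_0=\{(p,p'):\zeta p=\zeta p'\}$.
\item $R'_\alpha$ is the smallest relation $R\subset R_\alpha$ such that $M/R\to M/R_\alpha$ is equicontinuous.
\item $R_{\alpha+1}$ is the smallest relation $R\subset R'_\alpha$ such that $M/R\to M/R'_\alpha$ is proximal.
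\item $R_\alpha=\bigcap_{\beta<\alpha}R_\beta$ if $\alpha$ is a limit ordinal.
\end{itemize}
The smallest relations exist because both properties are preserved by intersections of relations. For equicontinuity this follows by embedding the quotient by the intersection in the product of the quotients. For proximality it follows from Lemma \ref{universal}(4).

Put $M_\alpha=M/R_\alpha$ and $M'_\alpha=M/R'_\alpha$, and fix an ordinal $\eta$ with $R_\eta=R'_\eta=R_{\eta+1}$. If $\theta$ is an automorphism of $M$, then $\zeta\theta-\zeta$ is constant. So $\theta$ preserves $R_0$, and by induction it preserves every $R_\alpha$ and $R'_\alpha$.

Let $K_\alpha$ be the group of automorphisms of $M'_\alpha$ which preserve each fiber of $M'_\alpha\to M_\alpha$, with the topology of uniform convergence.

\begin{lem}\label{group}
The group $K_\alpha$ is compact and acts transitively on each fiber of $M'_\alpha\to M_\alpha$.
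\end{lem}
\begin{proof}
Let $y_1,y_2\in M'_\alpha$ lie over the same point $y\in M_\alpha$. Lift them to $p_1,p_2\in M$ and choose $v\in J$ with $vp_1=p_1$. Then $vy=y$, so $y_2$ and $vy_2$ are proximal points of one fiber. Hence $vy_2=y_2$. By Lemma \ref{universal}(2) some automorphism of $M$ sends $p_1$ to $vp_2$. It induces an automorphism of $M'_\alpha$ sending $y_1$ to $y_2$. The induced automorphism of $M_\alpha$ fixes $y$, so it is the identity by minimality. This proves transitivity.

By minimality, $\theta\mapsto\theta y_1$ is then a bijection from $K_\alpha$ to the fiber of $y_1$. If $\theta y_1$ and $\theta'y_1$ are close, then by equicontinuity $\theta$ and $\theta'$ are uniformly close on the dense orbit of $y_1$, and hence on $M'_\alpha$. So $K_\alpha$ is a continuous image of a compact fiber.
\end{proof}

\begin{lem}\label{top}
Let $X$ be point-distal and $\pi:M\to X$ be a factor map. Then $\pi$ is constant on each class of $R_\eta$.
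\end{lem}
\begin{proof}
Let $(X_\beta)$ be the tower leading to the system $X^*$ of Theorem \ref{veech}. Lift $\pi$ to a map $M\to X^*$, and let $Q_\beta$ be the relation defined by the resulting map $M\to X_\beta$. We show by induction that $R_\eta\subset Q_\beta$. Only the successor step needs an argument.

Assume that $R_\eta\subset Q_\beta$. The system $M/(R_\eta\cap Q_{\beta+1})$ embeds in $M_\eta\times X_{\beta+1}$, and each of its fibers over $M_\eta$ lies in a fiber of $X_{\beta+1}\to X_\beta$. So it is an equicontinuous or a proximal extension of $M_\eta=M'_\eta$. By the choice of $\eta$ this extension is trivial, that is, $R_\eta\subset Q_{\beta+1}$.
\end{proof}

\subsection{Balanced measures}

\begin{defn}
A measure on $M$ is {\it balanced} if its image on $M'_\alpha$ is $K_\alpha$-invariant for every $\alpha<\eta$.
\end{defn}

A balanced measure need not be $T$-invariant. The balanced measures form a weak$^*$ compact set.

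\begin{lem}\label{exist}
For each $z\in\Zh$ there is a balanced measure supported in $\zeta^{-1}(z)$.
\end{lem}
\begin{proof}
We construct compatible measures $\mu_\alpha$ on $M_\alpha$, starting from the point mass at $z$ on $M_0=\Zh$. Given $\mu_\alpha$, lift it to $M'_\alpha$ and average the lift with the Haar measure of $K_\alpha$. The result is a $K_\alpha$-invariant lift of $\mu_\alpha$, and we let $\mu_{\alpha+1}$ be any lift of it. At limit ordinals we take inverse limits. Any lift of $\mu_\eta$ to $M$ is as required.
\end{proof}

The next lemma is the source of the uniformity over all powers of $T$.

\begin{lem}\label{dilate}
Let $f\in\N$ and let $\iota:M\to M$ be a continuous map with $\iota T=T^f\iota$. If $\mu$ is balanced, then so is $\iota_*\mu$.
\end{lem}
\begin{proof}
The function $\zeta\iota-f\zeta$ is invariant, so it is a constant $c$. Thus $\iota$ maps $M$ into the clopen set $D=\zeta^{-1}(c+f\Zh)$. The sets $D,TD,\ldots,T^{f-1}D$ partition $M$, and $(D,T^f)$ is minimal.

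We claim that $\iota:(M,T)\to(D,T^f)$ is an isomorphism. The tower of constant height $f$ over $(M,T)$ is minimal, so it is a factor of $M$. The level of the image of $p\in M$ differs from $\zeta p \bmod f$ by a constant. Hence $D$ is mapped onto a single level, which gives a factor map $(D,T^f)\to(M,T)$. Its composition with $\iota$ is an endomorphism of $M$, so $\iota$ is injective. By minimality $\iota(M)=D$, and the claim follows.

Multiplication by $f$ is injective on $\Zh$, so $\iota$ carries $R_0$ onto its restriction to $D$. Restriction to $D$ is an order-preserving bijection from the relations contained in $R_0$ to the closed $T^f$-invariant equivalence relations on $D$ contained in $R_0$. Moreover, for relations $R\subset Q\subset R_0$, the extension $M/R\to M/Q$ consists of $f$ clopen copies of $D/R\to D/Q$ which are permuted cyclically by $T$. So the former is equicontinuous (resp.\ proximal) for $T$ if and only if the latter is so for $T^f$. By induction, $\iota$ carries each $R_\alpha$ and each $R'_\alpha$ onto its restriction to $D$.

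Therefore $\iota$ induces a homeomorphism $\iota_\alpha:M'_\alpha\to D/R'_\alpha$ which conjugates $T$ to $T^f$ and maps fibers over $M_\alpha$ onto fibers over $M_\alpha$. Each $\theta\in K_\alpha$ preserves $D/R'_\alpha$, and $\iota_\alpha^{-1}\theta\iota_\alpha\in K_\alpha$. Hence $\iota_\alpha$ sends $K_\alpha$-invariant measures to $K_\alpha$-invariant measures.
\end{proof}

For the rest of this section $X$ is point-distal and $\pi:M\to X$ is a factor map.

\begin{lem}\label{support}
Let $y\in X$ be a distal point and $C=\pi^{-1}(y)$. If $\mu$ is balanced and $\zeta(\supp\mu)$ meets $\zeta(C)$, then $\supp\mu$ meets $C$.
\end{lem}
\begin{proof}
We show by induction that $R_\alpha$ meets $\supp\mu\times C$ for all $\alpha\le\eta$. For $\alpha=0$ this is the assumption, and at limit ordinals it follows from compactness.

Let $(p_1,p_2)\in R_\alpha$ with $p_1\in\supp\mu$ and $p_2\in C$. The image of $\supp\mu$ in $M'_\alpha$ is $K_\alpha$-invariant, so by Lemma \ref{group} it is a union of fibers over $M_\alpha$. Hence there is $p\in\supp\mu$ with $(p,p_2)\in R'_\alpha$. Choose $v\in J$ with $vp=p$. By Lemma \ref{universal}(4) we have $(p,vp_2)\in R_{\alpha+1}$. Since $y$ is distal, $\pi(vp_2)=vy=y$, so $vp_2\in C$. This completes the induction.

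The case $\alpha=\eta$ and Lemma \ref{top} give the conclusion.
\end{proof}

\begin{prop}\label{uniform}
Let $U\subset X$ be open and non-empty. There are $z_0\in\Zh$, $q\in\N$ and $\delta>0$ such that $\mu(\pi^{-1}U)\ge\delta$ for every balanced measure $\mu$ supported in $\zeta^{-1}(z_0+q\Zh)$. If $X$ is totally minimal, one can take $q=1$.
\end{prop}
\begin{proof}
Choose a distal point $y\in U$, a point $z_0\in\zeta(\pi^{-1}(y))$ and a continuous function $\psi$ with $0\le\psi\le1_U$ and $\psi(y)>0$. Put $\Psi(\mu)=\int\psi\circ\pi\,d\mu$. Let $\mathcal B_q$ be the compact set of balanced measures supported in $\zeta^{-1}(z_0+q\Zh)$.

Suppose that $\Psi$ has a zero in $\mathcal B_{n!}$ for every $n$. By compactness, $\Psi$ then vanishes at a balanced measure supported in $\zeta^{-1}(z_0)$, contrary to Lemma \ref{support}. So $\Psi$ is positive on some $\mathcal B_q$, and we let $\delta$ be its minimum there.

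If $X$ is totally minimal, then $(\pi,\zeta)$ maps $M$ onto the minimal system $X\times\Zh$. Thus $\zeta(\pi^{-1}(y))=\Zh$, and $\Psi$ is positive on $\mathcal B_1$ by Lemma \ref{support}.
\end{proof}

\subsection{The proof of Theorem \ref{thmA} and its corollaries}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $z_0,q,\delta$ from Proposition \ref{uniform}. Given $x\in X$, choose $p_0\in\pi^{-1}(x)$ and $a\in\{1,\ldots,q\}$ with $\zeta p_0+a\in z_0+q\Zh$. Let $F\subset S_q$ be finite and non-empty. We must find $n\in aS_q$ with $|nF\cap N(x,U)|\ge\delta|F|$.

On $M^F\times\Zh$ consider the map $((p_f)_f,z)\mapsto((T^fp_f)_f,z+1)$. The closure of the forward orbit
\begin{equation}\label{orbit}
\{((T^{fn}p_0)_{f\in F},\,n): n\in\N\}
\end{equation}
contains a minimal set $Z$. Let $((\iota_f)_{f\in F},\kappa):M\to Z$ be a factor map. Then $\iota_fT=T^f\iota_f$. Also $\zeta\iota_f=\zeta p_0+f\kappa$, since the corresponding identity holds on the set \eqref{orbit}.

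The function $\kappa-\zeta$ is constant, so Lemma \ref{exist} gives a balanced measure $\mu$ supported in $\kappa^{-1}(a)$. By Lemma \ref{dilate} each $(\iota_f)_*\mu$ is balanced. It is supported in $\zeta^{-1}(\zeta p_0+fa)$, and $\zeta p_0+fa\in z_0+q\Zh$ because $f\equiv1\pmod q$. Hence
\[
\int\sum_{f\in F}1_U(\pi\iota_fp)\,d\mu(p)\ge\delta|F|.
\]
So there are $p\in\kappa^{-1}(a)$ and $F'\subset F$ with $|F'|\ge\delta|F|$ such that $\pi\iota_fp\in U$ for all $f\in F'$. Thus the open set
\[
\{((p_f)_f,z):\ \pi p_f\in U\text{ for all }f\in F',\ z\in a+aq\Zh\}
\]
meets $Z$, and therefore it meets the set \eqref{orbit}. This gives $n\in aS_q$ with $T^{fn}x\in U$ for all $f\in F'$.
\end{proof}

\begin{proof}[Proof of Corollary A-1]
Let $q,\delta,a$ be as in Theorem \ref{thmA} and put $r=q+1$. For every $L$ there is $n$ such that $nr^j\in N(x,U)$ for at least $\delta L$ of the exponents $1\le j\le L$. By Szemer\'edi's theorem \cite{Sz} these exponents contain an arithmetic progression of length $\ell$ once $L$ is large. This gives a geometric progression of length $\ell$.

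Let $S$ be the semigroup of positive integers coprime to $q$. Any finite $F\subset S$ has at least $|F|/q$ elements in one residue class modulo $q$, and multiplication by a suitable element of $S$ moves this class into $S_q$. Hence $d^*_{aS}(N(x,U))\ge\delta/q$. By \cite[Theorem 2.5]{GKR}, a set of positive density in a coset of $S$ contains $\{c(b+id)^j:1\le i,j\le\ell\}$ for some $b,c,d\in\N$.
\end{proof}

\begin{proof}[Proof of Corollary A-2]
The map $(\theta,w)\mapsto(\theta+\alpha,w+h(\theta))$ of $\T^d\times\T$ is distal, so the orbit closure $X$ of $x=(0,0)$ is minimal and distal. The given set is $N(x,U)$ for $U=X\cap(\T^d\times I)$. Now apply Corollary A-1.
\end{proof}

\section{A weakly mixing counterexample}

In this section we prove Theorem \ref{thmB}. Let $p_1,p_2,\ldots$ be the odd primes. We will construct a minimal point $x$ of the shift on $[0,1]^\Z$ and powers of two $2=m_1<m_2<\cdots$ such that
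\begin{equation}\label{goal}
\sum_{k=0}^{i-1}x(p_i^kn)\le4\qquad\text{for all } i\in\N \text{ and } n\in m_i\Z .
\end{equation}
For total minimality, each word of $x$ has to recur in every residue class, and \eqref{goal} ties each occurrence to other parts of $x$ in a way that depends on the class. To prepare for all classes at once, we work with functions on a larger group, in which multiplication by $p_i$ is available at every site.

\subsection{The groups}
Let $\Gamma_0=\langle t\rangle\cong\Z$. We will have groups $\Gamma_0\subset\Gamma_1\subset\cdots$, where $\Gamma_s$ is generated by $t,d_1,\ldots,d_s$, the $d_i$ commute with one another, and
\begin{equation}\label{relation}
t^{m_i}d_i=d_it^{p_im_i}.
\end{equation}
The group $\Gamma_s$ will act on $\Q$ on the right by $b\cdot t=b+1$ and $b\cdot d_i=p_ib$. Once $m_{s+1}$ has been chosen, we put
\[
H_s=\langle t^{m_{s+1}},d_1,\ldots,d_s\rangle\subset\Gamma_s .
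\]
By \eqref{relation}, each element of $H_s$ has the form $d\,t^{km_{s+1}}(d')^{-1}$, where $d,d'$ are products of non-negative powers of the $d_i$. Such an element acts trivially on $\Q$ only if $d=d'$ and $k=0$. So $H_s$ acts faithfully. Conjugation by the map $b\mapsto p_{s+1}b$ therefore defines an injective endomorphism $\varphi$ of $H_s$, which fixes each $d_i$ and sends $t^{m_{s+1}}$ to $t^{p_{s+1}m_{s+1}}$. We define $\Gamma_{s+1}$ to be the HNN extension
\[
\Gamma_{s+1}=\langle\Gamma_s,d_{s+1}\mid hd_{s+1}=d_{s+1}\varphi(h)\text{ for all }h\in H_s\rangle .
\]
It contains $\Gamma_s$, it satisfies the relations above, and the action on $\Q$ extends to it.

Let $\Z_{(2)}$ be the ring of rationals with odd denominator. Congruences below are taken in this ring. Each $g\in\Gamma_s$ acts as $b\mapsto\lambda(g)b+\beta(g)$, where $\lambda(g)$ is a positive unit of $\Z_{(2)}$ and $\beta(g)\in\Z_{(2)}$. For $g,w\in\Gamma_s$ and $h\in H_s$ we have
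\begin{equation}\label{position}
\beta(gw)=\beta(g)\cdot w,\qquad \beta(hg)\equiv\beta(g)\pmod{m_{s+1}} .
\end{equation}

\subsection{The inductive statement}
A {\it configuration} is a function $u:\Gamma_s\to[0,1]$. Its translate by $\gamma$ is $(\gamma u)(g)=u(\gamma^{-1}g)$. An {\it $L$-path} is a map from $[0,1]$ to the configurations which is $L$-Lipschitz for the supremum norm. Given a translation-invariant set $Y$ of configurations, we say that $u\in Y$ is {\it movable in $Y$} if there is $L$ such that $u$ is joined to each of its translates by an $L$-path in $Y$.

At stage $i\ge1$ we will choose $G_i\in\N$ and a word $w_i:\{-i,\ldots,i\}\to[0,1]$. Consider the following translation-invariant conditions on $u$.
\begin{enumerate}
\item[$A_i(\varepsilon)$:] For each $g$ there is $0\le n<G_i$ such that $|u(gt^{n+k})-w_i(k)|\le\varepsilon$ for all $|k|\le i$.
\item[$B_i(\varepsilon)$:] For each $g$ we have $\sum_{k=0}^{i-1}u(gd_i^k)\le3+\varepsilon$.
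\end{enumerate}
Put $\varepsilon_{i,s}=2^{1-i}-2^{-s}$. Let $Y_s$ be the set of configurations on $\Gamma_s$ which satisfy $A_i(\varepsilon_{i,s})$ and $B_i(\varepsilon_{i,s})$ for $1\le i\le s$. We will choose $m_{s+1}$ and $z_s$ so that
\begin{equation}\label{ind}
z_s\text{ is movable in }Y_s,\qquad hz_s=z_s\ \text{ for all }h\in H_s,\qquad z_s(1)=0,
\end{equation}
where $1$ is the identity of $\Gamma_s$. For $s=0$ let $G_0=1$, and let $z_0(t^n)$ be $0$ for even $n$ and $1$ for odd $n$. Then \eqref{ind} holds, as $Y_0=[0,1]^{\Gamma_0}$ is convex.

Now let $s\ge1$ and assume \eqref{ind} for $s-1$. Let $Y'$ be the set of configurations on $\Gamma_s$ which satisfy $A_i(\varepsilon_{i,s-1})$ for $i<s$ and $B_i(\varepsilon_{i,s-1})$ for $i\le s$. Note that $\varepsilon_{s,s-1}=0$. We first achieve $B_s$ and then $A_s$.

\subsection{Adding a generator}

\begin{lem}\label{extend}
There is a configuration $z'$ on $\Gamma_s$ which extends $z_{s-1}$, is invariant under $H_{s-1}$ and $d_s$, and is movable in $Y'$.
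\end{lem}
\begin{proof}
Write $\Gamma=\Gamma_{s-1}$, $H=H_{s-1}$ and $d=d_s$. Consider the graph whose vertices are the cosets $g\Gamma$, $g\in\Gamma_s$, with an edge $gH$ directed from $g\Gamma$ to $gd\Gamma$ for each coset $gH$. By Bass--Serre theory \cite{Se} it is a tree. We call $gH$ and $gd^{-1}H$ {\it the two edges of $g$}. Both are incident to $g\Gamma$. The vertices $gd^k\Gamma$, $k\in\Z$, form a directed line $\Lambda_g$, and its edges at $gd^k\Gamma$ are the two edges of $gd^k$.

Let $e$ be an edge at a vertex $v$. The elements $g\in v$ having $e$ as one of their two edges form a left coset of $H$ if $e$ leaves $v$, and a left coset of $\varphi(H)\subset H$ if $e$ enters $v$. As $z_{s-1}$ is $H$-invariant, the function $z_{v,e}=gz_{s-1}$ on $v$ is the same for all these $g$. It vanishes at each of them, because $z_{s-1}(1)=0$.

For an end $\xi$ of the tree, let $z^\xi$ be the configuration which equals $z_{v,e}$ on each vertex $v$, where $e$ is the edge at $v$ pointing to $\xi$. Then $\gamma z^\xi=z^{\gamma\xi}$. Let $\xi_0$ be the end of the ray $(d^k\Gamma)_{k\ge0}$. It is fixed by $d$, and also by $H$ since $hd^k=d^k\varphi^k(h)$. So $z'=z^{\xi_0}$ has the required invariance, and it extends $z_{s-1}$.

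Let $L$ be a constant for the movability of $z_{s-1}$. We show that for any two distinct ends $\xi,\xi'$ there is an $sL$-path in $Y'$ from $z^\xi$ to $z^{\xi'}$. This shows both that $z'\in Y'$ and that $z'$ is movable.

Let $\Lambda=(v_j)_{j\in\Z}$ be the line joining $\xi$ and $\xi'$. At a vertex outside $\Lambda$ both ends select the edge pointing to $\Lambda$. We change the configuration in $s$ rounds. In round $r$ we move, at all $v_j$ with $j\equiv r\pmod s$ simultaneously, from the function selected by $\xi$ to the function selected by $\xi'$. We do so along translates of $L$-paths in $Y_{s-1}$. For $i<s$, each instance of $A_i$ or $B_i$ involves a single coset of $\Gamma$, so these conditions hold at all times.

It remains to check $B_s(0)$. Fix a time and $g\in\Gamma_s$. Every vertex $v$ which is not being moved carries some $z_{v,e}$. If $v=gd^k\Gamma$ and $e$ belongs to $\Lambda_g$, then the value at $gd^k$ is $0$. If $\Lambda_g\cap\Lambda=\emptyset$, this applies to all vertices of $\Lambda_g$ except the one nearest to $\Lambda$. Otherwise $\Lambda_g\cap\Lambda$ is a finite or infinite path, and it applies to all vertices of $\Lambda_g$ except the endpoints of this path and the vertices being moved. Among $s$ consecutive vertices of $\Lambda_g$ at most one is being moved. So at most three of the values at $g,gd,\ldots,gd^{s-1}$ are non-zero.
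\end{proof}

\subsection{Nets}
Let $L$ now be a constant for the movability of $z'$, and put $w_s(k)=z'(t^k)$ for $|k|\le s$. Let $\rho$ be the left-invariant word metric on $\Gamma_s$ for the generators $t,d_1,\ldots,d_s$. Put $r_0=s+\max_{i<s}G_i$. Then each condition defining $Y'$ involves, for a given $g$, only sites within distance $r_0$ of $g$. Choose an integer $R=R_s$ with
\begin{equation}\label{radius}
R\ge2r_0,\qquad 2Lr_0/R\le2^{-s}/s .
\end{equation}
Let $W$ be the closed ball of radius $5R$ about $1$.

A {\it segment of length $G$} is a set $\{gt^n:0\le n<G\}$. By \eqref{relation}, every generator commensurates $\langle t\rangle$, and hence so does every element. So for each $w\in W$ there are non-zero integers $a_w,b_w$ with $t^{a_w}w=wt^{b_w}$. The action on $\Q$ shows that they have the same sign, and we take them positive. Put $\Delta=\sum_{w\in W}a_wb_w\ge|W|$, fix an integer $G>7\Delta$, and let $G_s=3G$.

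A set $C\subset\Gamma_s$ is {\it separated} if its distinct points are more than $5R$ apart, and {\it thin} if it meets each segment of length $G$ at most once. A {\it net} is a separated thin set which meets each segment of length $3G$. Left translates of nets are nets.

\begin{lem}\label{nets}
\begin{enumerate}
\item If $C$ is thin, then each segment of length $G$ has at most $\Delta$ points within distance $5R$ of $C$.
\item For any two nets $C,C'$ there is a net at distance more than $5R$ from $C\cup C'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix $g$ and $w\in W$. For $0\le n<G$ write $n=j+a_wk$ with $0\le j<a_w$. Then $gt^nw=gt^jwt^{b_wk}$, so these points lie in a union of $a_wb_w$ segments of length $G$. Hence at most $a_wb_w$ of them belong to $C$. Now sum over $w$.

(2) Let $C''$ be maximal among the separated thin sets at distance more than $5R$ from $C\cup C'$. Suppose that $C''$ misses a segment of length $3G$. By (1), the middle third of this segment has a point at distance more than $5R$ from $C\cup C'\cup C''$. This point can be added to $C''$, a contradiction.
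\end{proof}

\begin{lem}\label{inv-net}
If $m_{s+1}$ is a large enough power of two, then there is an $H_s$-invariant net $C$ which is disjoint from $W$ and contains $t^n$ and $t^{2n+1}$ for some $G\le n<2G$.
\end{lem}
\begin{proof}
Let $W'$ be the set of $w\in W$ acting non-trivially on $\Q$. Choose a power of two $m=m_{s+1}>\max(m_s,4G)$ with the following property: for each $w\in W'$, the congruence $b\cdot w\equiv b\pmod m$ has no two solutions differing by an integer in $(0,G)$. This is possible because the congruence reads $(\lambda(w)-1)b+\beta(w)\equiv0$, and $\lambda(w)-1$ and $\beta(w)$ are not both zero. Let $E$ be the set of $c\in\Gamma_s$ such that, modulo $m$,
\[
\beta(c)\cdot w\equiv\beta(c)\ \text{ for some }w\in W',\qquad\text{or}\qquad\beta(c)\equiv\beta(w)\ \text{ for some }w\in W .
\]
Then $W\subset E$. By \eqref{position}, $E$ is $H_s$-invariant and has at most $2\Delta$ points in each segment of length $G$.

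If $c\notin E$, then the orbit $H_sc$ is separated and thin. Indeed, suppose that $hc=cw$ with $h\in H_s$ and $w\in W$. By \eqref{position} we have $\beta(c)\cdot w\equiv\beta(c)$, so $w\notin W'$. Thus $h=cwc^{-1}$ acts trivially on $\Q$, and $h=1$. Similarly, $hc=ct^k$ implies that $m$ divides $k$.

Choose $G\le n<2G$ such that $t^n,t^{2n+1}\notin E$ and $n\cdot w\not\equiv2n+1\pmod m$ for all $w\in W$. As $\lambda(w)-2$ is a unit of $\Z_{(2)}$, the last condition excludes at most one $n$ for each $w$. In total at most $2\Delta+4\Delta+\Delta<G$ values are excluded, so $n$ exists. By \eqref{position}, the set $H_st^n\cup H_st^{2n+1}$ is separated. It is also thin, since $0<n+1-k<m$ for $|k|<G$.

Enlarge it to a set $C$ which is maximal among the $H_s$-invariant separated thin sets disjoint from $E$. Suppose that $C$ misses a segment of length $3G$. By Lemma \ref{nets}(1), the middle third of this segment has a point $c\notin E$ at distance more than $5R$ from $C$. By invariance, $C\cup H_sc$ is again separated and thin, a contradiction.
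\end{proof}

We fix such $m_{s+1}$ and $C$, and we write $n_s$ for the number $n$.

\subsection{Planting a word}
For $c\in\Gamma_s$ let
\[
\chi_c(g)=\max\{0,\min\{1,\,2-\rho(g,c)/R\}\}.
\]
This function is $1/R$-Lipschitz. It equals $1$ within distance $R$ of $c$, and $0$ at distance at least $2R$. Suppose that we are given a {\it background} $y\in Y'$, a separated set $D$, and for each $c\in D$ a $2L$-path $P_c$ in $Y'$ with $P_c(0)=y$. These data define a configuration $u$ by
\begin{equation}\label{plant}
u(g)=\begin{cases}P_c(\chi_c(g))(g)&\text{if }\rho(g,c)\le2R\text{ for some }c\in D,\\ y(g)&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{legal}
If the set $\{c\in D:P_c(1)=cz'\}$ contains a net, then $u\in Y_s$.
\end{lem}
\begin{proof}
If $P_c(1)=cz'$, then $u(ct^k)=z'(t^k)=w_s(k)$ for $|k|\le s$. So $u$ satisfies $A_s(0)$.

Fix $g$. Since $R\ge2r_0$, the ball of radius $r_0$ about $g$ meets the ball of radius $2R$ about at most one $c\in D$. Put $y_g=P_c(\chi_c(g))$ if there is such a $c$, and $y_g=y$ otherwise. Then $y_g\in Y'$, and by \eqref{radius} we have $|u-y_g|\le2^{-s}/s$ on the ball of radius $r_0$ about $g$. So $u$ satisfies the conditions defining $Y'$ with an additional error of at most $2^{-s}$. Finally, $\varepsilon_{i,s-1}+2^{-s}=\varepsilon_{i,s}$.
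\end{proof}

For each $c\in C$ choose an $L$-path $P_c$ in $Y'$ from $z'$ to $cz'$. The group $H_s$ acts freely on $C$, and it fixes $z'$ by Lemma \ref{extend}. So we may choose the paths with $P_{hc}=hP_c$ for all $h\in H_s$. Let $z_s$ be the configuration \eqref{plant} with background $z'$, with $D=C$ and with these paths. Then $z_s$ is $H_s$-invariant. Since $C\cap W=\emptyset$ and $t^{n_s},t^{2n_s+1}\in C$, we have
\begin{align}
z_s(t^k)&=z_{s-1}(t^k)&&\text{for }|k|\le R_s,\label{stable}\\
z_s(t^{n_s+k})&=z_s(t^{2n_s+1+k})=w_s(k)&&\text{for }|k|\le s.\label{twice}
\end{align}
In particular $z_s(1)=0$. The next lemma completes the induction.

\begin{lem}\label{movable}
The configuration $z_s$ is movable in $Y_s$.
\end{lem}
\begin{proof}
Let $\gamma\in\Gamma_s$. The translate $\gamma z_s$ has the form \eqref{plant}, with background $\gamma z'$ and with the path $\gamma P_c$ at $\gamma c$. By Lemma \ref{nets}(2) there is a net $C''$ at distance more than $5R$ from $C\cup\gamma C$. For $c\in C''$ choose a $2L$-path $Q_c$ in $Y'$ which equals $z'$ on $[0,1/2]$ and ends at $cz'$. Let $V$ be an $L$-path in $Y'$ from $z'$ to $\gamma z'$.

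To {\it insert} a path $P$ at a point means to use there the path $\sigma\mapsto P(\tau\sigma)$, while the time $\tau$ runs from $0$ to $1$. To {\it remove} it means to do the reverse. A constant path has no effect in \eqref{plant}. Starting from $z_s$, we make five moves.
\begin{enumerate}
\item Insert the paths $Q_c$ on $C''$.
\item Remove the paths on $C$.
\item At time $\tau\in[0,1]$ use the background $V(\tau)$, and replace the first half of each $Q_c$ by $\sigma\mapsto V(\tau(1-2\sigma))$, $0\le\sigma\le1/2$.
\item Insert the paths $\gamma P_c$ on $\gamma C$.
\item Remove the paths on $C''$.
\end{enumerate}
We arrive at $\gamma z_s$. At each time the configuration has the form \eqref{plant}, where $D$ is one of the separated sets $C\cup C''$, $C''$ and $\gamma C\cup C''$. The hypothesis of Lemma \ref{legal} holds with the net $C$ in move (1), with $C''$ in moves (2)--(4), and with $\gamma C$ in move (5). Each move is $2L$-Lipschitz in time. So we obtain a $10L$-path in $Y_s$ from $z_s$ to $\gamma z_s$.
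\end{proof}

\subsection{The proof of Theorem \ref{thmB}}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $x_s(k)=z_s(t^k)$. By construction $G_s>R_s\ge2G_{s-1}+2s$. So by \eqref{stable} the sequences $x_s$ stabilize on every finite set, to a limit $x\in[0,1]^\Z$. Moreover $x(1)=1$, $w_s(k)=x(k)$ for $|k|\le s$, and $x=x_s$ on $[-2G_s,2G_s]$. Let $T$ be the shift and $X$ be the orbit closure of $x$.

By the conditions $A_i$, every interval of $G_i$ integers contains some $n$ with
\[
|x(n+k)-x(k)|\le2^{1-i}\qquad\text{for all }|k|\le i .
\]
Hence $X$ is minimal.

Since $2n_s+1+s\le2G_s$, it follows from \eqref{twice} that $T^{n_s}x\to x$ and $T^{2n_s+1}x\to x$. If $\lambda$ is the eigenvalue of a continuous eigenfunction, then $\lambda^{n_s}\to1$ and $\lambda^{2n_s+1}\to1$. So $\lambda=1$ and the eigenfunction is constant. Thus $X$ is weakly mixing.

Let $n\in m_i\Z$ and $s\ge i$. By \eqref{relation} we have $t^nd_i^k=d_i^kt^{p_i^kn}$ for $k\ge0$. As $z_s$ is invariant under $d_i$, this gives $z_s(t^nd_i^k)=x_s(p_i^kn)$. So condition $B_i$ with $g=t^n$ yields \eqref{goal}.

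Let $U=\{y\in X:y(0)>1/2\}$, an open set containing $Tx$. Put $F_i=\{m_ip_i^k:0\le k<i\}$. By \eqref{goal}, $|nF_i\cap N(x,U)|\le8$ for all $n\in\N$. Hence $d^*_\times(N(x,U))\le8/i$ for every $i$.
\end{proof}

\section{A distal system without thickness}

In this section we prove Theorem \ref{thmC}. We write $\|\cdot\|$ for the distance to the nearest integer.

\subsection{A skew product}
We need functions on the circle which are almost invariant under multiplication but far from constant.

\begin{lem}\label{almost}
For any $B\in\N$ and $\varepsilon>0$ there is a Lipschitz function $h:\T\to\R$ such that $h(0)=0$, $h(\T)\supset[0,1]$, and $|h(f\theta)-h(\theta)|\le\varepsilon$ for all $\theta\in\T$ and all integers $1\le f\le B$.
\end{lem}
\begin{proof}
Let $\Phi$ be the set of divisors of $(B!)^k$. For large $k$ we have $|f\Phi\,\triangle\,\Phi|\le\varepsilon|\Phi|/2$ for all $f\le B$. Put
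\[
h(\theta)=\frac1{|\Phi|}\sum_{m\in\Phi}(1-\cos2\pi m\theta).
\]
The required inequality holds since each term lies in $[0,2]$. Also $h(0)=0$ and $\int h=1$, so $h(\T)\supset[0,1]$.
\end{proof}

Put $k_0=1$ and $\varepsilon_i=2^{-i}/20$. Given $k_{i-1}$, let $h_i$ be the function of Lemma \ref{almost} for $B_i=i^{2^{k_{i-1}}}$ and $\varepsilon_i$. Then choose $k_i>k_{i-1}$ with
\begin{equation}\label{lip}
\mathrm{Lip}(h_i)\,2^{k_{i-1}-k_i}\le\varepsilon_i .
\end{equation}
For a dyadic integer $z\in\Z_2$ the point $z/2^k\in\T$ is well defined. By \eqref{lip} the series
\[
\phi(z)=\sum_{i\ge1}\big(h_i((z+1)/2^{k_i})-h_i(z/2^{k_i})\big)
\]
converges uniformly. So $T(z,w)=(z+1,w+\phi(z))$ is a distal homeomorphism of $\Z_2\times\T$, and the orbit closure $X$ of $x=(0,0)$ is minimal. For $n\in\N$ we have
\[
T^nx=(n,\,H(n)\bmod1),\qquad\text{where } H(n)=\sum_{i\ge1}h_i(n/2^{k_i}).
\]

\subsection{The proof of Theorem \ref{thmC}}

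\begin{proof}[Proof of Theorem \ref{thmC}]
Let $U=\{(z,w)\in X: z\text{ is odd and }\|w-H(1)\|<1/10\}$, an open set containing $Tx$. All elements of $N(x,U)$ are odd, so we only need to consider an odd ratio $r\ge3$ and an odd first term $n$.

Let $2^a$ be the largest power of two dividing $r^2-1$. Then $a\ge3$, and the powers of $r^2$ are dense in $1+2^a\Z_2$. Choose $i\ge r$ with $k_{i-1}\ge a$ and put $\ell=2^{k_i}$, a number depending only on $r$. The residues of $nr^j$, $0\le j<\ell$, modulo $2^{k_i}$ include all those which are congruent to $n$ modulo $2^{k_{i-1}}$. After division by $2^{k_i}$, the latter are equally spaced in $\T$ with gaps $2^{k_{i-1}-k_i}$. Since $h_i$ takes every value modulo $1$, it follows from \eqref{lip} that there is $0\le j<\ell$ with $nr^j\equiv n\pmod{2^{k_{i-1}}}$ and
\[
\big\|h_i(nr^j/2^{k_i})-h_i(n/2^{k_i})-\tfrac12\big\|\le\varepsilon_i .
\]
Now compare the series for $H(nr^j)$ and $H(n)$. The terms of index $l<i$ are equal. The terms of index $l>i$ differ by at most $\varepsilon_l$, because $r^j\le i^{2^{k_i}}\le B_l$. Hence
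\[
\|H(nr^j)-H(n)\|\ge\tfrac12-\tfrac1{20}>\tfrac15 ,
\]
and $n$ and $nr^j$ are not both in $N(x,U)$. So $N(x,U)$ contains no geometric progression of ratio $r$ and length $\ell$.

Finally, a set which is thick in a coset of $S$ contains arbitrarily long geometric progressions of ratio $r$, for each $r\in S\setminus\{1\}$. This gives the last assertion.
\end{proof}

\section{Summary of the results and further questions}

\subsection{Summary of the results}
The table lists properties which $N(x,U)$ has, for all non-empty open $U$, at a residual set of points $x$ of a minimal system. The last column tells whether they hold at every point.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|m{3.9cm}|m{5.8cm}|m{3.6cm}|}
\hline
Minimal system & Property at a residual set & At every point\\ \hline
Distal or point-distal & Positive density in a coset \cite{GKR,G24} & Yes (Theorem \ref{thmA})\\ \hline
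Totally minimal and point-distal & Positive density in $\N$ \cite{GKR} & Yes (Theorem \ref{thmA})\\ \hline
Totally minimal, even weakly mixing & Positive density in $\N$ \cite{Gl,GKR} & No (Theorem \ref{thmB})\\ \hline
Distal & Thick in a coset \cite{G24} & No (Theorem \ref{thmC})\\ \hline
\end{tabular}
\end{center}

\subsection{Further questions}
The estimate \eqref{goal} bounds the length of a geometric progression only for certain ratios and first terms. So Theorem \ref{thmB} leaves open the following case of the question of \cite{BBHS}.

\begin{ques}
Does every return time set of a minimal weakly mixing system contain arbitrarily long geometric progressions?
\end{ques}

Lemma \ref{top} holds for every factor of a tower of equicontinuous and proximal extensions, that is, for every PI system. A distal point is needed only in Lemma \ref{support} and its application.

\begin{ques}
Is there a totally minimal PI system having a return time set of zero multiplicative density?
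\end{ques}

\end{document}
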